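# Nonlinear stability of periodic patterns with several neutral modes against $C_{\rm ub}$-perturbations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that diffusive spectral stability implies nonlinear stability against small bounded perturbations, with no decay at infinity, for space-time periodic solutions of parabolic systems on the line. Any number of neutral modes is allowed, provided their group velocities are distinct. This covers standing and modulated waves in reaction-diffusion systems. It also covers periodic waves of systems with conservation laws, where the conserved components of the perturbation need a small bounded primitive. The solution converges to a modulated pattern at rate $t^{-1/2+\delta}$ uniformly in space, and at the optimal rate $t^{-1/2}$ in the mean square over intervals of length $t$. In this mean the pattern is Lyapunov stable. In the supremum norm it is Lyapunov *unstable* as soon as one cross-coupling coefficient is nonzero, in contrast to wave trains with a single neutral mode. The proof replaces the Cole-Hopf transform by exponential entropies, coupled through a transversal interaction estimate.

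## 1 Introduction

We study periodic solutions of the parabolic system
$$\partial_tu=(-1)^{s+1}D\,\partial_x^{2s}u+f(u,\partial_xu,\dots,\partial_x^{2s-1}u),\qquad x\in\mathbb R,\ u\in\mathbb R^n, \tag{1.1}$$
where $s\in\mathbb N$, $f$ is smooth, and the real matrix $D$ has its spectrum in the open right half plane. We fix a subspace $V\subset\mathbb R^n$ such that adding a vector of $V$ to the first argument of $f$ does not change $f$. Reaction-diffusion systems have $s=1$ and $V=\{0\}$. A conservation law takes the form (1.1), with $V\ne\{0\}$, when it is written for the primitive of the conserved density.

A periodic pattern has no spectral gap, because each symmetry contributes a spectral curve through the origin. For wave trains in reaction-diffusion systems there is just one such neutral mode. Their stability against localized perturbations and phase modulations is well understood [8, 12, 14, 17, 18]; see [9] for homogeneous oscillations. Building on [11], de Rijk [7] removed all localization. He proved Lyapunov stability in $C_{\rm ub}(\mathbb R)$ and convergence to a modulated wave train, and later work treated degenerate diffusion [2] and large phase modulations [3]. The argument of [7] uses that the phase obeys a *scalar* viscous Hamilton-Jacobi equation, which the Cole-Hopf transform linearizes.

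Many patterns have several neutral modes. Standing waves and modulated traveling waves have two phases, and every conservation law adds a mode. The modulations then obey a coupled system with several characteristic speeds. For traveling waves with conservation laws, the theory of Johnson, Noble, Rodrigues and Zumbrun [13] and its Kuramoto-Sivashinsky counterpart [4] rest on integrability of the perturbation. The theory of planar patterns in [16] also relies on localization. Extending the $L^\infty$-theory to conservation laws is listed as an open problem in [2, §6.2], and [1, §6.1] identifies the loss of the Cole-Hopf transform as a key obstacle.

Here we give an $L^\infty$-theory for any number of neutral modes. We also show that Lyapunov stability in the supremum norm does not extend to this setting, and we identify the form of stability that does.

### 1.1 Statement of main results

A change to a moving frame can be absorbed in $f$. We assume:

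**(H1)** There are a smooth solution $\bar u$ of (1.1) on $\mathbb R^2$ and periods $X,P>0$ such that $\bar u(x+X,t)-\bar u(x,t)$ and $\bar u(x,t+P)-\bar u(x,t)$ are constant vectors in $V$.

The linearization $\partial_tv=\mathcal L(t)v$ about $\bar u$ has $(X,P)$-periodic coefficients. Its periodic solutions include the space $\mathcal K$ spanned by $\bar u_x$, $\bar u_t$ and $V$. We set $m=\dim\mathcal K$ and suppose $m\ge1$. Let $\mathcal T(\xi)$ be the time-$P$ map of $\partial_t-e^{-i\xi x}\mathcal L(t)e^{i\xi x}$ on $L^2(\mathbb R/X\mathbb Z)$. The spectral hypotheses are:

**(D1)** The only eigenvalue of $\mathcal T(0)$ of modulus at least $1$ is $1$, and it has algebraic multiplicity $m$.

**(D2)** For some $\vartheta>0$, the spectral radius of $\mathcal T(\xi)$ is at most $e^{-\vartheta\xi^2}$ for $|\xi|\le\pi/X$.

**(D3)** The numbers $c_j$ in the expansions $1-ic_jP\xi+o(\xi)$ of the $m$ eigenvalues near $1$ are distinct.

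For a traveling wave with $m=1$ these are the hypotheses of [7]. Condition (D3) is strict hyperbolicity of the modulation system, as in [13].

In §2 we select a basis $\Phi_j=\mathsf a_j\bar u_x+\mathsf b_j\bar u_t+\mathsf v_j$ of $\mathcal K$, with $\mathsf v_j\in V$. For $\sigma\in\mathbb R^m$,
$$\bar u^\sigma(x,t)=\bar u(x+\mathsf a\cdot\sigma,\,t+\mathsf b\cdot\sigma)+\sum_j\sigma_j\mathsf v_j$$
is a solution of (1.1). For a function $\psi(x,t)$ we write $\bar u^\psi(x,t)=\bar u^{\psi(x,t)}(x,t)$. Finally, let
$$\mathcal M_t(g)=\sup_{x\in\mathbb R}\Big(\frac1{1+t}\int_{|y-x|\le1+t}|g(y,t)|^2\,dy\Big)^{1/2}.$$

**Theorem 1.1.** *Assume (H1) and (D1)–(D3), and let $\delta>0$. There are $\epsilon_0,C>0$ with the following property. If $v_0\in C^{2s-1}_{\rm ub}(\mathbb R)$ and $E_0:=\|v_0\|_{W^{2s-1,\infty}}<\epsilon_0$, then the solution of (1.1) with $u(0)=\bar u(0)+v_0$ is global. Moreover, there is $\psi:\mathbb R\times[0,\infty)\to\mathbb R^m$ such that, for all $t\ge0$,*
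$$\|(u-\bar u^\psi)(t)\|_{W^{2s-1,\infty}}+\|\psi_x(t)\|_\infty+\|\psi_t(t)\|_\infty\le CE_0(1+t)^{-\frac12+\delta}, \tag{1.2}$$
$$\mathcal M_t(u-\bar u)+\sqrt{1+t}\,\big(\mathcal M_t(u-\bar u^\psi)+\mathcal M_t(\psi_x)\big)\le CE_0, \tag{1.3}$$
$$\|(u-\bar u)(t)\|_\infty+\|\psi(t)\|_\infty\le CE_0\log(2+t). \tag{1.4}$$

For reaction-diffusion systems it suffices that $v_0$ is small in $C_{\rm ub}$, by short-time smoothing.

To leading order the phases satisfy
$$\mathcal H_j\psi_j=Q_j(\psi_x),\qquad \mathcal H_j:=\partial_t+c_j\partial_x-d_j\partial_x^2,\qquad j=1,\dots,m. \tag{1.5}$$
Here $d_j>0$, and the $Q_j$ are quadratic forms constructed in Proposition 4.2. They are given by the Hessian of the nonlinear dispersion relation whenever the latter exists (Remark 4.3). Let $\mathbf e_j$ denote the unit vectors of $\mathbb R^m$.

**Theorem 1.2.** *Assume in addition that $Q_i(\mathbf e_j)\ne0$ for some $i\ne j$. Then there are $\theta>0$ and arbitrarily small $v_0\in C^{2s-1}_{\rm ub}(\mathbb R)$ such that $\sup_{t\ge0}\|(u-\bar u)(t)\|_\infty>\theta$.*

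Thus the logarithm in (1.4) cannot be dropped, and the mean in (1.3) cannot be replaced by the supremum norm. Remark 4.3 gives a reaction-diffusion system to which both theorems apply.

**Corollary 1.3.** *Let $\bar U$ be a nonconstant periodic stationary solution of $U_t+g(U)_x=DU_{xx}$, $U\in\mathbb R^n$. Suppose that its Bloch operators satisfy (D1)–(D3) with $m=n+1$, and let $\delta>0$. If $U(0)=\bar U+v_0'$ and $E_0=\|v_0\|_{W^{1,\infty}}$ is small, with $v_0\in C^1_{\rm ub}$, then $U$ is global and, for some function $\varphi$,*
$$\|U(t)-\bar U(\cdot+\varphi(\cdot,t))\|_\infty\le CE_0(1+t)^{-\frac12+\delta}.$$

*Proof.* Apply Theorem 1.1 to $u_t=Du_{xx}-g(u_x)$, with $V=\mathbb R^n$ and $\bar u_x=\bar U$, and put $\varphi=\mathsf a\cdot\psi$. For $\xi\neq0$ the two families of Bloch operators are conjugate through $\partial_x+i\xi$. By continuity their eigenvalues and multiplicities also agree at $\xi=0$. ∎

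The corollary admits all small integrable $C_{\rm ub}$-perturbations, and also small oscillatory perturbations that do not decay. The same reduction applies to the generalized Kuramoto-Sivashinsky equation, and to reaction-diffusion systems with diagonal diffusion and any number of conserved total masses.

### 1.2 Strategy of proof

We define $\psi(x,t)$ by projecting onto the critical modes of the nearest pattern $\bar u^\sigma$. Freezing $\sigma$ over a time that is a small power of $t$, we reduce (1.1) to (1.5) up to errors that are integrable in time. No change of independent variables is needed, and no derivatives are lost.

The main difficulty lies in (1.5). For equal speeds, bounded data can be treated by Carleson estimates on parabolic boxes [15]. For distinct speeds, the $i$-th characteristic keeps meeting fresh waves of the other families. The term $(\partial_x\psi_j)^2$ can then add $E_0^2$ to $\psi_i$ in every dyadic time interval, so $\psi_i$ does not stay small.

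However, this growth occurs only on a sparse set. We therefore work on boxes of size $T\times T$ and use $\cosh(\psi_i/E_0)$ as an entropy. It absorbs the self-interaction $(\partial_x\psi_i)^2$ at any amplitude, as the Cole-Hopf transform does in [7]. All other terms are products of quantities that travel at different speeds. We bound them by an interaction functional in the tradition of Glimm [10] and Bony [6], in the viscous form due to Bianchini and Bressan [5].

### 1.3 Outline

Sections 2 and 3 contain the linear theory. We derive (1.5) in §4 and estimate its solutions in §5. The theorems are proved in §6 and discussed in §7.

**Notation.** We write $\langle x\rangle=1+|x|$ and $|v|_*=\sum_{l<2s}|\partial_x^lv|$. The symbols $\lesssim$ and $O(\cdot)$ involve constants that do not depend on the solution, the point or the time.

## 2 Preliminaries

**Proposition 2.1.** *There are $\xi_0\in(0,\pi/X)$, analytic functions $\lambda_j(\xi)$, and smooth $(X,P)$-periodic functions $\Phi_j(x,t;\xi)$ and $Z_j(x,t;\xi)$, defined for $|\xi|\le\xi_0$, such that:*

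1. *$e^{i\xi x+\lambda_jt}\Phi_j$ solves the linearization, $e^{i\xi x-\bar\lambda_jt}Z_j$ solves its adjoint, and $\frac1X\int_0^XZ_l^*\Phi_j\,dx=\delta_{lj}$.*
2. *$\lambda_j(\xi)=-ic_j\xi-d_j\xi^2+O(\xi^3)$ with $c_j\in\mathbb R$ and $d_j>0$.*
3. *Replacing $\xi$ by $-\xi$ conjugates $\lambda_j$, $\Phi_j$ and $Z_j$. The functions $\Phi_j:=\Phi_j(\cdot\,;0)$ form a basis of $\mathcal K$.*

*Proof.* By (D1), the eigenvalue $1$ of $\mathcal T(0)$ is semisimple with eigenspace $\mathcal K|_{t=0}$. The restriction of the analytic family $\mathcal T(\xi)$ to its critical spectral subspace is therefore similar to a matrix $I+\xi B(\xi)$, with $B$ analytic. By (D3), $B(0)$ has distinct eigenvalues. Hence the eigenvalues $e^{P\lambda_j(\xi)}$ and the left and right eigenvectors are analytic. Propagating the eigenvectors in time gives $\Phi_j$ and $Z_j$. Hypothesis (D2), used for both signs of $\xi$, forces $c_j\in\mathbb R$. The equation is real, which gives the conjugation symmetry and $d_j\in\mathbb R$. Then $d_j>0$ by (D2). ∎

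## 3 Decomposition of the evolution operator

Let $\chi$ be a smooth even cutoff, supported in $(-\xi_0,\xi_0)$ and equal to $1$ near $0$. Define $\Pi=(\Pi_1,\dots,\Pi_m)$ by
$$\Pi_j(t)v\,(x)=\frac1{2\pi}\iint\chi(\xi)e^{i\xi(x-y)}Z_j(y,t;\xi)^*v(y)\,d\xi\,dy.$$
The kernel decays rapidly in $x-y$, so $\Pi_j$ acts on functions of polynomial growth. Biorthogonality gives $\Pi_l[e^{i\xi\cdot}\Phi_j(\cdot,t;\xi)]=\delta_{lj}\chi(\xi)e^{i\xi x}$. Put
$$\Psi_j=-i\partial_\xi\Phi_j|_{\xi=0},\qquad Y_j^{x_0}(y,t)=(y-x_0)\Phi_j(y,t)+\Psi_j(y,t).$$
Evaluating and differentiating at $\xi=0$, we get
$$\Pi_l\Phi_j=\delta_{lj},\qquad \Pi_lY^{x_0}_j=\delta_{lj}(x-x_0). \tag{3.1}$$
If $v_t=\mathcal Lv+N$, then $\partial_t\Pi_jv=\lambda_j(-i\partial_x)\Pi_jv+\Pi_jN$. Equivalently,
$$\mathcal H_j\Pi_jv=\partial_x^3\Pi_j^\flat v+\Pi_jN, \tag{3.2}$$
where $\Pi_j^\flat$ is $\Pi_j$ followed by the smooth multiplier $(\lambda_j+ic_j\xi+d_j\xi^2)/(i\xi)^3$. By (3.1), $\Pi^\flat_j$ maps $\Phi_l$ to a constant and $Y_l^{x_0}$ to an affine function.

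Let $S(t,t')$ be the evolution operator of the linearization, $G$ its kernel, and $\tau=t-t'$.

**Lemma 3.1.** *Let $l<2s$ and $\mathsf n\in\mathbb N$.*

1. *For $\tau\le1$ we have $|\partial_x^lG|\lesssim\tau^{-(1+l)/2s}\exp(-c|x-y|\tau^{-1/2s})$ for some $c>0$.*
2. *Let $\tau\ge1$, and let $b$ be smooth, supported in $(-\xi_0,\xi_0)$ and vanishing to order $\nu$ at $0$. The multiplier $be^{\tau\lambda_j}$ has a kernel bounded by $C\tau^{-(1+\nu)/2}\langle(x-y-c_j\tau)/\sqrt\tau\rangle^{-\mathsf n}$. The constant depends on $b$ only through finitely many derivatives.*
3. *For $\tau\ge1$,*
$$S(t,t')=\sum_j\Phi_j(\cdot,t;-i\partial_x)\,e^{\tau\lambda_j(-i\partial_x)}\,\Pi_j(t')+S_e(t,t'),$$
*where the kernel of $S_e$ satisfies $|\partial_x^lG_e|\lesssim(\tau+|x-y|)^{-\mathsf n}$.*

*Proof.* Part 1 is the classical bound for fundamental matrices of parabolic systems [19, Ch. 9]. The same theory gives $|\partial_x^lG|\lesssim e^{C\tau-|x-y|}$ for $\tau\ge1$. Part 2 follows by rescaling $\xi$ with $\sqrt\tau$ and integrating by parts $\mathsf n$ times, as in [7, Lemma A.1].

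For part 3, write $G$ as an integral over $|\xi|\le\pi/X$ of the Bloch evolutions. The displayed sum removes $\chi(\xi)$ times their critical part. By (D1) and (D2), the rest decays exponentially in $L^2(\mathbb R/X\mathbb Z)$, uniformly in $\xi$. Parabolic smoothing then gives $|\partial_x^lG_e|\lesssim e^{-c\tau}$, which suffices for $|x-y|\le C_0\tau$. For $|x-y|\ge C_0\tau$, with $C_0$ large, we bound $G$ by $e^{C\tau-|x-y|}$ and the sum by part 2. ∎

The linearization about $\bar u^\sigma$ is a translate of that about $\bar u$. A superscript $\sigma$ denotes the shift $(x,t)\mapsto(x+\mathsf a\cdot\sigma,t+\mathsf b\cdot\sigma)$ in all periodic coefficients. The bounds above are uniform in $\sigma$, and $\partial_{\sigma_j}\bar u^\sigma=\Phi_j^\sigma$.

## 4 Reduction to a system of Hamilton-Jacobi equations

### 4.1 The phase

Given a solution $u$, let
$$\Theta(\sigma,x,t)=\big[\Pi^\sigma(t)(u-\bar u^\sigma)(t)\big](x)\in\mathbb R^m.$$
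A *phase* of $u$ is a $C^1$ function $\psi$ with $\Theta(\psi(x,t),x,t)=0$. We measure the modulation by
$$E(t)=\sup_x\Big(|\psi_x|+|\psi_t|+|u-\bar u^\sigma|_*\big|_{\sigma=\psi(x,t)}\Big).$$

Fix $(x,t)$, freeze $\sigma=\psi(x,t)$, and put $v=u-\bar u^\sigma$. If $E\le M\le1$ on $[t',t]$, then
$$|v|_*(y,t')\lesssim M(\langle y-x\rangle+t-t'). \tag{4.1}$$
Moreover, $v_t=\mathcal L^\sigma v+N$, where $N$ is the quadratic Taylor term of $f$ up to $O(|v|_*^3)$, and $|N|\lesssim|v|_*^2$. These bounds hold globally, since the arguments of $f$ stay bounded modulo $V$.

By (3.1),
$$\Theta_\sigma=-I+(\partial_\sigma\Pi^\sigma)v=-I+O(M). \tag{4.2}$$
So, while $E$ is small, the implicit function theorem continues $\psi$ together with $u$. The phase is smooth in $x$, all its $x$-derivatives are $O(E)$, and $E$ is continuous. On a fixed interval $[0,t_0]$, continuous dependence on the data shows that for small $E_0$ there is a phase with
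$$\|\psi(t)\|_\infty+E(t)\le C(t_0)E_0. \tag{4.3}$$

### 4.2 The perturbation is determined by the phase gradient

**Lemma 4.1.** *Let $M$ be small, $1\le\tau\le M^{-1/4}$, and $E\le M$ on $[t-\tau,t]$. Put $R=M\tau^{-1/2}+M^2\tau^3$. Then, with $\sigma$ and $v$ as above,*
$$\Big|v(\cdot,t)-\sum_j\partial_x\psi_j(x,t)\,Y_j^{x,\sigma}(\cdot,t)\Big|_*(y)\lesssim R\,\langle y-x\rangle^4. \tag{4.4}$$

*Proof.* We omit the superscript $\sigma$ and apply Duhamel's formula from $t_1=t-\tau$. By (4.1) and Lemma 3.1, the nonlinearity contributes $O(M^2\tau^3\langle y-x\rangle^2)$. The term $S_ev(t_1)$ is $O(M\tau^{-1}\langle y-x\rangle)$. It remains to study
$$\sum_j\Phi_j(y,t;-i\partial_y)p_j,\qquad p_j=e^{\tau\lambda_j(-i\partial_y)}\pi_j,\qquad\pi_j=\Pi_j(t_1)v(t_1).$$

Given $y$, let $\sigma'=\psi(y,t_1)$, so that $|\sigma'-\sigma|\lesssim M(\tau+|y-x|)$. Then
$$v(y',t_1)=\sum_l(\sigma'_l-\sigma_l)\Phi_l(y',t_1)+O\big(|\sigma'-\sigma|^2+M\langle y'-y\rangle\big).$$
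The operator $\partial_y\Pi_j$ annihilates the sum, by (3.1). Hence $|\pi_j'(y)|\lesssim M+M^2(\tau+|y-x|)^2$. Lemma 3.1(2) with $\nu=1$ now gives $|p_j''(y)|\lesssim R\langle y-x\rangle^2$, and the same bound for higher derivatives.

Expand the symbol $\Phi_j(y,t;\xi)$ to first order at $\xi=0$, and expand $p_j$ to first order at $y=x$. This yields
$$v(y,t)=\sum_j\big(p_j(x)\Phi_j+p_j'(x)Y^x_j\big)+O(R\langle y-x\rangle^4),$$
with $2s-1$ derivatives. Apply $\Pi(t)$ and $\partial_x\Pi(t)$ at the point $x$. By (3.1), $0=\Theta=p(x)+O(R)$ and $\Theta_x=p'(x)+O(R)$. Finally, $\Theta_x=-\Theta_\sigma\psi_x=\psi_x+O(M^2)$ by (4.2). ∎

### 4.3 The phase equations

**Proposition 4.2.** *There are quadratic forms $Q_j$, depending only on the equation and $\bar u$, with the following property. Under the hypotheses of Lemma 4.1, at time $t$,*
$$|\psi_{xx}|\lesssim R,\qquad|\psi_t|+|u-\bar u^\sigma|_*\big|_{\sigma=\psi}\lesssim|\psi_x|+R. \tag{4.5}$$
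*Moreover, there are functions $\hat\psi$ and $F$, defined independently of $M$ and $\tau$, with $|\hat\psi-\psi|+|\hat\psi_x-\psi_x|\lesssim M^2$, $|F|+|F_x|\lesssim R$, and*
$$\mathcal H_j\hat\psi_j=Q_j(\psi_x)+\partial_xF_j+O(MR). \tag{4.6}$$

*Proof.* Note that $M^2\le R\lesssim M$. Call a functional *admissible* if it has the form $\int\mathcal A^\sigma(x-y,y,t)v(y,t)\,dy$, where the smooth kernel $\mathcal A$ decays rapidly in its first argument and is periodic in the others. By (4.4), an admissible functional equals a linear form in $\psi_x$ with periodic coefficients evaluated at $(x+\mathsf a\cdot\psi,t+\mathsf b\cdot\psi)$, up to $O(R)$. Examples are $\Theta_\sigma+I$ and $\Theta_{x\sigma}$. The derivative $\Theta_{\sigma\sigma}$ is a periodic function plus an admissible functional.

By (3.1) and (4.4), $\partial_x^l\Theta$ and $\partial_x^l\Pi^\flat v$ are $O(R)$ for $l\ge2$. Also $\Pi N=O(M^2)$. We differentiate $\Theta(\psi,x,t)=0$ and use (3.2) and (4.2). This gives
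$$\psi_{xx},\ \psi_{xxx},\ \psi_{xt}=O(R),\qquad\partial_t\psi_l=-c_l\partial_x\psi_l+O(R). \tag{4.7}$$
Together with (4.4) at $y=x$, this proves (4.5).

Next apply $\mathcal H_j$ to $\Theta_j(\psi,x,t)=0$. The chain rule and (3.2) give
$$\mathcal H_j\psi_j=\partial_x^3\Pi_j^\flat v+\Pi_jN+\sum_l(\partial_{\sigma_l}\Theta_j+\delta_{jl})\mathcal H_j\psi_l-d_j\big(2\Theta_{j,x\sigma}\psi_x+\Theta_{j,\sigma\sigma}[\psi_x,\psi_x]\big).$$
Let $F_j=\partial_x^2\Pi_j^\flat v$, evaluated at $\sigma=\psi(x,t)$. Since $\partial_x^2\Pi^\flat_j\Phi_l=0$, the total derivative $\partial_xF_j$ differs from $\partial_x^3\Pi^\flat_jv$ by $\psi_x$ times an admissible functional. In particular $|F|+|F_x|\lesssim R$.

By (4.7), $\mathcal H_j\psi_l=(c_j-c_l)\partial_x\psi_l+O(R)$. Inserting (4.4) into all the quadratic terms, including $\Pi_jN$, we arrive at
$$\mathcal H_j\psi_j=q_j^\psi(\psi_x)+\partial_xF_j+O(MR),$$
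where $q_j$ is a quadratic form with smooth $(X,P)$-periodic coefficients.

Let $Q_j$ be the mean of $q_j$. The equation $\mathcal H_jq_j^\sharp=q_j-Q_j$ has a smooth periodic solution, because the symbol of $\mathcal H_j$ is bounded away from zero on the nonzero harmonics. By (4.7),
$$\mathcal H_j\big[q_j^{\sharp,\psi}(\psi_x)\big]=(q_j^\psi-Q_j)(\psi_x)+O(MR).$$
Thus $\hat\psi_j=\psi_j-q_j^{\sharp,\psi}(\psi_x)$ satisfies (4.6). ∎

**Remark 4.3.** Suppose that $\bar u$ belongs to a family of exact waves that stay within $O(|k|)$ of $\bar u^{kx-\Omega(k)t}$, for small $k\in\mathbb R^m$. For these waves $\psi-kx$ is $O(|k|)$ up to a function of time, and $\psi_{xx}=o(|k|)$, so $\psi_x=k+o(|k|)$. Averaging (4.6) in space and time gives $\Omega_j(k)=c_jk_j-Q_j(k)+o(|k|^2)$.

As an example, consider the reaction-diffusion system
$$A_t=A_{xx}+A-(1+i)|A|^2A,\qquad B_t=B_{xx}+B-|B|^2B-i|A|^4B.$$
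It has plane waves with wavenumbers $(k_1,k_2)$ and frequencies $1-k_1^2$ and $(1-k_1^2)^2$. Take $(k_1,k_2)=(q,0)$ with $q\ne0$ small. This wave satisfies (H1) in the frame of $A$, with $m=2$. The linearization is triangular with diffusively stable diagonal blocks, and the group velocities in the laboratory frame are $-2q$ and $0$. The frequency of the second characteristic phase is $(k_1^2-q^2)^2$ up to a constant, so $Q_2(\mathbf e_1)\ne0$.

## 5 Estimates for the Hamilton-Jacobi system

Let $\rho_{T,z}(x)=\operatorname{sech}((x-z)/T)$.

**Proposition 5.1.** *Let $\alpha\in(0,1)$ and let $p\ge4$ be even. There are $\gamma_0,t_\star,C>0$ with the following property. Let $0<\gamma\le\gamma_0$ and $t_\star\le t_0<t_*$. Let $w$ be a classical solution on $[t_0,t_*]$, with all $x$-derivatives in $C([t_0,t_*],L^\infty)$, of*
$$\mathcal H_jw_j=\gamma Q_j(w_x)+r_j,\qquad j=1,\dots,m.$$
*Suppose that $|w|+\sqrt{t_0}|w_x|\le1$ at time $t_0$, and that*
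$$|r|\le\beta(t):=t_0^\alpha t^{-1-\alpha},\qquad|w_x|\le t^{-1/3}.$$
*Then, for $t\in[t_0,t_*]$, $z\in\mathbb R$ and $\rho=\rho_{t,z}$,*
$$\int\rho\,(|w|^2+t|w_x|^2)(t)+\int_{t_0}^t\!\int\rho|w_x|^2+t\int_{\max(t_0,t/2)}^t\int\rho|w_{xx}|^2\le Ct, \tag{5.1}$$
$$\|w(t)\|_\infty\le C\log t,\qquad\int\rho|w_x(t)|^p\le Ct^{1-p/2}\log^pt. \tag{5.2}$$

### 5.1 Transversal interactions

Let $I\subset[T/2,2T]$ be an interval. In what follows, $\iint$ is over $\mathbb R\times I$. A bounded function $a\ge0$ is a *$j$-density with source* $f\ge0$ if
$$\mathcal H_ja\le f+\partial_xJ,\qquad|J|\lesssim T^{-1/6}a.$$
We put $\|a\|=\sup_{t\in I,\,z}\int\rho_{T,z}a(t)$. A *weight* is a function $\rho=\rho_{T',z}$ with $T'\ge T$. Integration by parts gives
$$\frac d{dt}\int\rho a\le\frac C{T'}\int\rho a+\int\rho f. \tag{5.3}$$

**Lemma 5.2.** *Let $T$ be large and $i\ne j$. Let $a$ be an $i$-density with source $f$, and let $b$ be a $j$-density with source $g$. For every weight $\rho$,*
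$$\iint\rho\,ab\lesssim\|a\|\Big(\sup_I\int\rho b+\iint\rho g\Big)+\|b\|\iint\rho f.$$

*Proof.* After a reflection we may assume $c:=c_i-c_j>0$. Put $d=d_i+d_j$ and $\kappa(z)=\min\{1,e^{-cz/2d}\}$. Then
$$c\kappa'+d\kappa''=-\tfrac c2\,\delta_0-\tfrac c2\,|\kappa'|.$$
Let $W(x,y)=\kappa(x-y)\omega(x,y)$, where $\omega=\rho(y)\operatorname{sech}^2((x-y)/T)$. The first and second derivatives of $\omega$ are $O(\omega/T)$, and $|\kappa'|\lesssim\kappa$. Hence
$$(c_i\partial_x+c_j\partial_y+d_i\partial_x^2+d_j\partial_y^2)W\le-\tfrac c2\,\omega\,\big(\delta_0+|\kappa'|\big)(x-y)+CW/T.$$

Now differentiate $\mathcal Q(t)=\int_{\mathbb R^2}W(x,y)a(x,t)b(y,t)\,dx\,dy$. The fluxes $J$ contribute at most $CT^{-1/6}(\omega|\kappa'|+W/T)\,a(x)b(y)$ to the integrand. For large $T$, the term $-\frac c2\omega|\kappa'|$ absorbs the first part. Therefore
$$\mathcal Q'+\frac c2\int\rho ab\le\frac CT\mathcal Q+\int_{\mathbb R^2}W\,\big(f(x)b(y)+a(x)g(y)\big).$$
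Integrate over $I$, and use $W\le\rho(y)\rho_{T,y}(x)$ and $W\le2\rho(x)\rho_{T,x}(y)$. ∎

### 5.2 Proof of Proposition 5.1

Write $k=w_x$, and set
$$a_j=\cosh w_j,\qquad b_j=k_j^2+\beta,\qquad a=\sum_ja_j,\qquad b=\sum_jb_j.$$
Note that $\beta\le1/t$ and $\int_{t_0}^\infty\beta=1/\alpha$. We argue by continuity and assume, up to the time under consideration, that
$$\sup_z\int\rho_{t,z}\,a(t)\le\gamma^{-1/2}t,\qquad\sup_z\int\rho_{t,z}\,b(t)\le\gamma^{-1/2}. \tag{5.4}$$
Steps 1 and 2 improve $\gamma^{-1/2}$ to a constant. All constants are independent of $\gamma$ and $t_0$.

**Step 1: the gradient in $L^2$.** We have
$$\mathcal H_jk_j^2=-2d_jk_{j,x}^2+2k_j\partial_x(\gamma Q_j(k)+r_j).$$
Consider a monomial $k_lk_{l'}$ of $Q_j$.

- If $l,l'\ne j$, then $k_j\partial_x(k_lk_{l'})=k_jk_lk_{l',x}+k_jk_{l'}k_{l,x}$.
- If $l=j\ne l'$, then $k_j\partial_x(k_jk_{l'})=\partial_x(k_j^2k_{l'})-k_jk_{l'}k_{j,x}$.
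- If $l=l'=j$, then $k_j\partial_x(k_j^2)=\frac23\partial_xk_j^3$.

So every term is either a flux or contains two undifferentiated factors from different families. Further, $k_j\partial_xr_j=\partial_x(k_jr_j)-k_{j,x}r_j$, where $|k_jr_j|\le\sqrt\beta\,b_j$ and $r_j^2\le b_j/t$. With $\mathcal P=\sum_{l\ne l'}b_lb_{l'}$ we obtain
$$\mathcal H_jb_j+d_jk_{j,x}^2\le g+\partial_xJ_j,\qquad g=C\gamma(\mathcal P+|k_x|^2)+Cb/t,\qquad|J_j|\lesssim t^{-1/3}b_j.$$

Let $I=[t_1,t_2]\subset[T/2,2T]$ and let $\rho$ be a weight. Summing over $j$ and using Gronwall's lemma,
$$\sup_I\int\rho b+\iint\rho|k_x|^2\lesssim\int\rho b(t_1)+\gamma\iint\rho\mathcal P.$$
By Lemma 5.2 and (5.4),
$$\iint\rho\mathcal P\lesssim\gamma^{-1/2}\Big(\sup_I\int\rho b+\gamma\iint\rho(\mathcal P+|k_x|^2)\Big).$$
For small $\gamma$, these combine to
$$\sup_I\int\rho b+\iint\rho\,(|k_x|^2+g)\lesssim\int\rho b(t_1). \tag{5.5}$$

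**Step 2: the exponential entropy.** Since $|\sinh|\le\cosh$, for small $\gamma$ we have
$$\mathcal H_ja_j+\tfrac12d_ja_jk_j^2\le C\gamma a_j\sum_{l\ne j}b_l+\beta a_j. \tag{5.6}$$
Put $\mathcal R=\sum_{j\ne l}a_jb_l$. On $I$, Lemma 5.2 together with (5.4) and (5.5) yields
$$\iint\rho\mathcal R\lesssim\gamma^{-1/2}\Big(T\int\rho b(t_1)+\gamma\iint\rho\mathcal R+\iint\rho\beta a\Big).$$
The middle term on the right is absorbed by the left-hand side.

Now fix $t$ and $\rho=\rho_{t,z}$, and cover $[t_0,t]$ by the intervals $[T,2T]\cap[t_0,t]$ with $T=2^nt_0$. For $n=0$ take $t_1=t_0$. For $n\ge1$ choose $t_1\in[T/2,T]$ with $T\int\rho b(t_1)\le2\int_{T/2}^T\int\rho b$. Summing over $n$, and using $a_j\ge1$ and $b_j\ge\beta$, we get
$$\int_{t_0}^t\!\int\rho\mathcal R\lesssim\gamma^{-1/2}(t+\mathcal D),\qquad\mathcal D:=\sum_j\int_{t_0}^t\!\int\rho\,a_jb_j.$$
On the other hand, (5.6) and Gronwall's lemma give
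$$\sup_{[t_0,t]}\int\rho a+\mathcal D\lesssim t+\gamma\int_{t_0}^t\!\int\rho\mathcal R\lesssim t+\gamma^{1/2}\mathcal D.$$
Hence the left-hand side is $O(t)$. Apply (5.5) from a time $t_1\in[t/2,t]$ chosen as above, or from $t_0$ if $t\le2t_0$. This gives $\int\rho b(t)\lesssim1$.

This closes the continuity argument. Together with (5.5), it proves (5.1). On every unit interval we now have $\int\cosh w_j\lesssim t$ and $\int k_j^2\lesssim1$. Therefore $\|w(t)\|_\infty\le A(t):=C\log t$.

**Step 3: the gradient in $L^p$.** Let $h_j=k_j^p+t^{-p/2}$, $h=\sum_jh_j$ and $\Delta_j=k_j^{p-2}k_{j,x}^2$. Write $Q_j(k)=Q_j(\mathbf e_j)k_j^2+Q_j'(k)$. In the equation for $k_j^p$ the first part produces a pure flux. In the terms with $Q_j'$ and $r_j$, we move the derivative onto $k_j^{p-1}$ and use
$$k_j^{p-2}Q_j'(k)^2\lesssim\sum_{l\ne j}\big(k_j^pk_l^2+k_l^pk_j^2\big),\qquad k_j^{p-2}r_j^2\lesssim h_j/t.$$
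The total flux is $O(|k_j|^{p-1}t^{-2/3})=O(t^{-1/6}h_j)$. With $\mathcal P'=\sum_{l\ne l'}h_lb_{l'}$, this gives
$$\mathcal H_jh_j+d_j\Delta_j\le C\gamma^2\mathcal P'+Ch/t+\partial_xJ_j. \tag{5.7}$$

Take $I=[T/2,T]$ and $\rho=\rho_{T,z}$, and let $\mathfrak m(t)=\sup_z\int\rho_{t,z}h(t)$. By Step 2 and (5.5), both $\|b\|$ and $\iint\rho g$ are bounded. So Lemma 5.2 gives $\iint\rho\mathcal P'\lesssim\|h\|$ for small $\gamma$. Integrating (5.7) from $T/2$ and taking the supremum over $z$, we get
$$\|h\|+\sup_z\iint\rho_{T,z}\Delta_j\lesssim\mathfrak m(T/2). \tag{5.8}$$
Integrating instead from $t_1\in I$ and averaging over $t_1$, we get
$$\int\rho h(T)\lesssim\frac1T\iint\rho h+\gamma^2\mathfrak m(T/2). \tag{5.9}$$

Let $A=A(T)$. From $\int\rho k_j^{p+2}=-\int w_j\,\partial_x(\rho k_j^{p+1})$ and the Cauchy-Schwarz inequality,
$$\int\rho k_j^{p+2}\lesssim A^2\int\rho\,(\Delta_j+T^{-2}k_j^p). \tag{5.10}$$
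For $\Lambda\ge1$ we also have $k_j^p\le\frac T{\Lambda A^2}k_j^{p+2}+(\Lambda A^2/T)^{p/2}$. Inserting this and (5.10) into (5.9), and using (5.8), yields
$$\mathfrak m(T)\le C(\Lambda^{-1}+\gamma^2)\,\mathfrak m(T/2)+C_\Lambda T^{1-p/2}A^p.$$
Choose $\Lambda$ and $\gamma_0$ so that the first coefficient is at most $2^{-p/2}$. On $[t_0,2t_0]$, the argument for (5.8) gives $\mathfrak m\lesssim t_0^{1-p/2}$. Iteration proves (5.2). ∎

## 6 Nonlinear stability analysis

### 6.1 Proof of Theorem 1.1

We may assume $\delta\le1/100$. Fix $\alpha=1/50$ and an even $p>1/\delta$. We will choose $t_0\ge t_\star$ large, then $K=\Lambda E_0$ with $\Lambda$ large, and finally $\epsilon_0$ small. Implicit constants do not depend on $t_0$ or $\Lambda$. Suppose that
$$E(t)\le K(1+t)^{-\frac12+\delta}\qquad\text{on }[0,t_*]. \tag{6.1}$$
By §4.1 it suffices to improve (6.1) by a factor $2$. For $t\le t_0$ this follows from (4.3) once $\Lambda$ is large.

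For $t\ge t_0$, apply Proposition 4.2 with $\tau=t^{1/10}$ and $M=CKt^{-1/2+\delta}$. This gives $R\lesssim Kt^{-1/2-1/25}$ and $MR\lesssim Kt^{-1-\alpha}$. To remove the term $\partial_xF$ from (4.6), let $\eta$ solve
$$\mathcal H_j\eta_j+\eta_j/t=\partial_xF_j,\qquad\eta(t_0)=0.$$
The propagator of this equation from $t'$ to $t$ is $t'/t$ times a heat semigroup. Since $|F|+|F_x|\lesssim R$, we obtain $|\eta|\lesssim Kt^{-1/25}$ and $|\eta_x|\lesssim Kt^{-1/2-1/25}\log t$. Hence $\tilde\psi=\hat\psi-\eta$ satisfies
$$\mathcal H_j\tilde\psi_j=Q_j(\tilde\psi_x)+r_j,\qquad t|r|+|\tilde\psi-\psi|+\sqrt t\,|\tilde\psi_x-\psi_x|\le C_1Kt^{-\alpha}. \tag{6.2}$$

Put $\gamma=2C_1Kt_0^{-\alpha}$ and $w=\tilde\psi/\gamma$. By (4.3) and (6.2), $|w|+\sqrt{t_0}|w_x|\le1$ at time $t_0$, if $\Lambda$ is large in terms of $t_0$. Also $|r|/\gamma\le\beta$. If $t_0$ is large, then $|w_x|\lesssim t_0^\alpha t^{-1/2+\delta}$ is at most $t^{-1/3}$. If $\epsilon_0$ is small, then $\gamma\le\gamma_0$. So Proposition 5.1 applies.

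By (5.2), the $L^p$-norm of $\tilde\psi_x$ on any unit interval is $O(\gamma t^{-1/2+1/p}\log t)$. Combining this with (6.2) and (4.5), we find
$$E(t)\lesssim\|\psi_x(t)\|_\infty+R\lesssim\gamma t^{-\frac12+\delta}=2C_1t_0^{-\alpha}K\,t^{-\frac12+\delta}.$$
For large $t_0$ this improves (6.1). Thus $u$ and $\psi$ are global and (1.2) holds.

Finally, $|u-\bar u^\psi|\lesssim|\psi_x|+R$ and $|\bar u^\psi-\bar u|\lesssim|\psi|$. So (1.3) and (1.4) follow from (5.1), (5.2), (6.2) and (4.3). ∎

### 6.2 Proof of Theorem 1.2

Replacing $\Phi_i$ by $-\Phi_i$ if necessary, we may assume $Q_i(\mathbf e_j)>0$. Let $\varsigma$ be smooth, with $|\varsigma|\le1$ and $\varsigma(x)=\sin\sqrt{|x|}$ for $|x|\ge1$. Take
$$v_0=\epsilon\,\varsigma\,\Phi_j(\cdot,0).$$
Fix a small $\theta>0$, take $\epsilon$ small in terms of $\theta$, and suppose that $\|(u-\bar u)(t)\|_\infty\le\theta$ for all $t$. Constants below do not depend on $\theta$ or $\epsilon$.

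We use $\tilde\psi$ and $r$ from §6.1 with $\delta=1/100$, and put $k=\tilde\psi_x$. Both $K$ and $\gamma$ are comparable to $\epsilon$. Since
$$\Theta(\sigma,x,t)=-\sigma+O(\theta+|\sigma|^2)\qquad\text{for }|\sigma|\le1,$$
continuity gives $|\psi|\lesssim\theta$. Hence $|\tilde\psi|\lesssim\theta$.

**Step 1: comparison with the linear flow.** Fix $t_1\ge t_0$ with $t_1^{-\alpha}\le\theta$. Up to an error $O(\epsilon^2)$ that depends on $t_1$,
$$\psi_l(t_1)=e^{t_1\lambda_l(-i\partial_x)}\Pi_l(0)v_0.$$
By (3.1), and because $\varsigma'(x)\to0$, the right-hand side is $\epsilon(\delta_{lj}\varsigma(x)+o(1))$ as $|x|\to\infty$.

Let $w^0$ solve $\mathcal H_lw^0_l=0$ with $w^0(t_1)=\epsilon\varsigma\mathbf e_j$, and put $\zeta=\tilde\psi-w^0$. Then $|\zeta|\lesssim\theta$, and $\limsup_{|x|\to\infty}|\zeta(x,t_1)|\lesssim\theta\epsilon$. Also $\int_{t_1}^\infty\|r\|_\infty\lesssim\theta\epsilon$. Let $\rho=\rho_{T,0}$ with $T$ large. Integrate
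$$\mathcal H_l\zeta_l^2+2d_l\zeta_{l,x}^2=2\zeta_l(Q_l(k)+r_l)$$
against $\rho$ and use (5.1). This gives
$$\int_{t_1}^T\!\int\rho|\zeta_x|^2\lesssim\theta\epsilon^2T. \tag{6.3}$$

**Step 2: estimates along the $i$-th characteristic.** On $[T/2,2T]$, the function $b_l=\zeta_{l,x}^2+\epsilon^2t^{-1-\alpha}$ is an $l$-density with source $g=C(|k|^4+|r|^2)$. Indeed, its flux is $2\zeta_{l,x}(Q_l+r_l)$, and $|Q_l+r_l|\lesssim\epsilon t^{-1+2\delta}$.

Inequality (5.10) holds for $\tilde\psi$ with $p=2$ and $A=C\theta$. With (5.1), it gives $\iint\rho g\lesssim\theta\epsilon^2$ for large $T$. By (6.3) and (5.3) we then have $\sup_{[T,2T]}\int\rho b_l\lesssim\theta\epsilon^2$. Moreover, $\|b_l\|\lesssim\epsilon^2$.

For $L$ large, let $\varphi_L=L^{-1}\operatorname{sech}((x-c_it)/L)$. This is an $i$-density with source $d_i\varphi_L/L^2$, and $\varphi_L\lesssim\rho\,\varphi_{2L}$ when $t\le2T$ and $T\ge2L$. Applying Lemma 5.2 to $\varphi_{2L}$ and $b_l$, we obtain
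$$\int_T^{2T}\!\!\int\varphi_L\,\zeta_{l,x}^2\lesssim\theta\epsilon^2\qquad\text{for }l\ne i\text{ and }2L\le T\le\theta L^2. \tag{6.4}$$

Let $y=x-c_j(t-t_1)$. Where $|y|$ is comparable to $t$, the heat kernel representation gives
$$\partial_xw_j^0=\pm\frac{\epsilon}{2\sqrt{|y|}}\,e^{-d_j(t-t_1)/4|y|}\cos\sqrt{|y|}+O(\epsilon/t).$$
Since $c_i\ne c_j$, there are $c,C_2>0$ such that
$$\int_T^{2T}\!\!\int\varphi_L(\partial_xw_j^0)^2\ge c\epsilon^2\qquad\text{for }T\ge C_2L. \tag{6.5}$$

**Step 3: contradiction.** Fix $\mu$, independently of $\theta$, so large that
$$Q_i(k)+d_i\mu k_i^2\ge\tfrac12Q_i(\mathbf e_j)k_j^2-C\sum_{l\ne i,j}k_l^2.$$
For small $\theta$, the function $\mathcal Y=e^{-\mu\tilde\psi_i}$ takes values in $[\frac12,2]$. It satisfies $\mathcal H_i\mathcal Y=-\mu\mathcal Y\,(Q_i(k)+d_i\mu k_i^2+r_i)$. Testing with $\varphi_L$ shows that
$$\int_{T_1}^{T_2}\!\!\int\varphi_L\Big(k_j^2-C\sum_{l\ne i,j}k_l^2\Big)\le C\qquad\text{whenever }t_1\le T_1\le T_2\le L^2.$$
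Now $k_l=\zeta_{l,x}$ for $l\ne j$, and $k_j^2\ge\frac12(\partial_xw^0_j)^2-\zeta_{j,x}^2$. By (6.4) and (6.5), if $\theta$ is small, each dyadic interval in $[C_2L,\theta L^2]$ contributes at least $c\epsilon^2/4$ to the left-hand side. The number of these intervals tends to infinity with $L$. This is a contradiction. ∎

## 7 Discussion and open problems

### 7.1 Decay rates

The rate $t^{-1/2}$ in (1.3) is optimal. It is attained already by the heat equation with datum $\sin\sqrt{|x|}$. The uniform estimate (1.2) loses a factor $t^\delta$, so for a single neutral mode the bounds of [7] are sharper than ours. We have not determined the exact uniform rate for $m\ge2$.

### 7.2 Conserved components

In Corollary 1.3 the perturbation must have a bounded primitive. A perturbation that is merely bounded can change the mean of a conserved density on arbitrarily large regions. It then acts like a nonlocalized modulation of the wavenumber, and decay to $\bar U$ cannot hold in general. Such perturbations are not treated here.

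### 7.3 Structural hypotheses

Distinct group velocities enter the nonlinear argument twice. They make Lemma 5.2 available, and they make each self-interaction scalar, so that an exponential entropy controls it. Our argument does not cover repeated velocities. It also does not cover quasilinear or partially parabolic systems, such as the viscous Saint-Venant equations. For the latter, Proposition 5.1 applies unchanged to (1.5), but the reduction in §§3–4 would need a different treatment of regularity.
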